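\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\def\N{{\mathbb N}}\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}
\def\W{{\mathbb W}}\def\sss{{\mathbb S}}\def\LL{{\mathbb L}}
\def\cB{{\mathcal B}}\def\cC{{\mathcal C}}\def\cF{{\mathcal F}}
\def\bS{{\mathbf S}}\def\bD{{\mathbf D}}
\def\Gal{{\rm Gal}}\def\Hom{{\rm Hom}}\def\Cyl{{\rm Cyl}}\def\pr{{\rm pr}}

\begin{document}

\title{Almkvist's theorem for Segal's $\Gamma$-rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Connes and Consani identified the Witt ring of finite free modules over the simplest $\Gamma$-ring $\sss$ with the Galois invariant part of the BC-system. We extend this theorem to finitely generated modules, to higher $K$-groups, and to every $\Gamma$-ring $A$ that embeds in a field. In characteristic zero the Witt ring is the Galois invariant part of the monoid ring of the integral closure of $A$. We also compute the two existing versions of the Witt ring of free modules, over all groups and all monoids respectively that embed in a field. In particular, the conjecture that the original construction applied to $\sss[\mu_\infty]$ yields the full BC-system is false, and the similarity axiom later added to it cannot be dropped.
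\end{abstract}

\maketitle

\section{Introduction}

Up to extensions, an endomorphism of a vector space is known by its eigenvalues. Almkvist \cite{Al} made this remark valid over any commutative ring $R$: the Grothendieck ring of endomorphisms of finitely generated projective modules, taken modulo zero endomorphisms, embeds in the big Witt ring by the characteristic polynomial. For a normal domain of characteristic zero this ring $\W_0(R)$ consists of the Galois invariant divisors on the nonzero elements integral over $R$ (see \cite[\S1]{De}). Grayson \cite{Gr} studied the corresponding higher $K$-groups.

Connes and Consani have proposed Segal's $\Gamma$-rings, or $\sss$-algebras, as the coefficients of absolute geometry. They include rings, semirings, monoids and the local ring of $\overline{{\rm Spec}\,\Z}$ at infinity \cite{CC16}. In \cite[Theorem 2.3]{CC20} they applied Almkvist's construction to finite free $\sss$-modules and proved
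\begin{equation}\label{cc}
\W_0(\sss)\simeq\Z[\Q/\Z]^{\hat\Z^\times}.
\end{equation}
They conjectured that the same construction applied to $\sss[\mu_\infty]$ gives the whole ring $\Z[\Q/\Z]$ of the integral BC-system. In \cite{CC21} they obtained this ring after adding an axiom: matrices that become similar in field extensions, through a matrix of roots of unity and zeros, are identified. Both theorems concern free modules, degree zero, and an algebra without addition.

In this paper we remove these three restrictions. Let $A$ be an $\sss$-algebra that embeds in a field, and $k$ a field of fractions of $A$ (\S\ref{sectfrac}). We consider endomorphisms of arbitrary finitely generated $A$-modules. Exact sequences are obtained by collapsing a submodule, as in \cite{CC20}. In place of similarity we use the morphisms that induce an isomorphism on homology with coefficients in $k$, once the endomorphism is inverted. In positive characteristic we ask that this homology be finite dimensional; in characteristic zero this is automatic. The resulting $K$-groups are denoted $\W_n(A)$ (Definition \ref{defw}). The answer involves a multiplicative monoid $\bar A\subset\bar k^\times$, the integral closure of $A$.

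\begin{thm}\label{main}
Let $A$ be an $\sss$-algebra with field of fractions $k$. For every $n\geq0$,
$$
\W_n(A)\simeq\bigoplus_{\alpha}K_n(k(\alpha)),
$$
where $\alpha$ runs through the elements of $\bar A$ up to conjugacy over $k$. If $k$ is perfect, the divisor of eigenvalues is an isomorphism
$$
\tau:\W_0(A)\stackrel{\sim}{\longrightarrow}\Z[\bar A]^{\Gal(\bar k/k)}
$$
compatible with Frobenius and Verschiebung. In characteristic zero it is an isomorphism of rings for the smash product.
\end{thm}

Here are the main examples, with $\mu$ any subgroup of $\mu_\infty$.
\begin{center}
\begin{tabular}{l|l|l}
$A$&$k$&$\bar A$\\ \hline
$\sss[\mu]$&$\Q(\mu)$&$\mu_\infty$\\
$\sss[M]$, $M$ a monoid&$k_M$&$\bar M=\{\alpha\mid\alpha^N\in M\text{ for some }N\ge1\}$\\
$HR$, $R$ a domain&${\rm Frac}\,R$&nonzero elements integral over $R$\\
$H\N$&$\Q$&nonzero algebraic integers\\
$\Vert H\Q\Vert_1$&$\Q$&$\mu_\infty\cup\{\alpha\neq0\mid\text{all conjugates have modulus}<1\}$
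\end{tabular}
\end{center}
In degree zero, the first line gives \eqref{cc} for $\mu=1$ and the ring of \cite{CC21} for $\mu=\mu_\infty$, now for all finitely generated modules. It also gives every intermediate case, by Galois descent. The third line gives Almkvist's ring for a normal domain of characteristic zero. The last line is the local ring at infinity, and comparison with $H\Z$ shows that
$$
\W_0(\sss)=\W_0(H\Z)\cap\W_0(\Vert H\Q\Vert_1)\quad\text{inside }\W_0(H\Q).
$$
In higher degrees one finds
$$
\W_n(\sss)\simeq\bigoplus_{m\geq1}K_n(\Q(\zeta_m)),\qquad
\W_n(\sss[\mu_\infty])\simeq K_n(\Q(\mu_\infty))\otimes\Z[\Q/\Z].
$$

Our second theorem keeps free modules and the original axioms. We write $\W_0^{\rm fr}$ for the construction of \cite{CC20} and $\W_0^{\rm sim}$ for that of \cite{CC21}; both are recalled in Section \ref{sectfree}.

\begin{thm}\label{free}
Let $M$ be a submonoid of the multiplicative group of a field, and $G$ its group of fractions.

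$(i)$ The map $\tau$ identifies $\W_0^{\rm sim}(\sss[M])$ with the subring of $\W_0(\sss[M])$ spanned by the divisors of the binomials $t^n-a$, $n\ge1$, $a\in M$. This is the whole ring when $M$ is saturated in $G$.

$(ii)$ The map $\tau:\W_0^{\rm fr}(\sss[G])\to\W_0(\sss[G])$ is surjective. It is injective if and only if $G$ is torsion free.

$(iii)$ The ring $\W_0^{\rm fr}(\sss[\mu_\infty])$ is not isomorphic to $\Z[\Q/\Z]$. Moreover, no functor from commutative $\sss$-algebras to rings takes the value $\Z[\Q/\Z]^{\hat\Z^\times}$ on $\sss$ and the value $\Z[\Q/\Z]$ on $\sss[\mu_\infty]$.
\end{thm}

Section \ref{sectwitt} contains the definitions and the linear half of the proof of Theorem \ref{main}. The other half, in Section \ref{sectdescent}, is a descent from $k$ to $A$ based on Waldhausen's approximation theorem. If $A$ admits one nontrivial sum, linear relations can be imposed exactly by adjoining finitely many elements. If it admits none, they are imposed up to homotopy, using explicit spheres among discrete $\Gamma$-sets. Section \ref{sectfree} proves Theorem \ref{free}.

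We do not treat $\sss$-algebras that embed in no field, nor the finer theory in which only integral stable equivalences are inverted. For the $K$-theory of finite monoid sets when no equivalences are inverted, see Sarazola, Shapiro and Zakharevich \cite{SSZ}.

\section{The Witt groups $\W_n(A)$}\label{sectwitt}

\subsection{$\Gamma$-sets and $\Gamma$-modules}

A $\Gamma$-set, or $\sss$-module, is a pointed functor from finite pointed sets to pointed sets. We put $m_+=\{*,1,\dots,m\}$, $\Gamma^S=\Hom_*(S,-)$ and $\Gamma^m=\Gamma^{m_+}$, so that $\sss=\Gamma^1$. A \emph{$\Gamma$-module} is a pointed functor from finite pointed sets to abelian groups. For a $\Gamma$-set $Y$ and a ring $R$, the $\Gamma$-module $R[Y]$ is levelwise free on $Y$, with the base point set to zero. For an abelian group $B$ one has $HB=B\otimes\Z[\sss]$.

The stable homotopy groups of a $\Gamma$-module are $\pi_iF=\varinjlim_d\pi_{i+d}F(S^d)$. We call $F$ \emph{acyclic} if they all vanish. We use the following standard facts \cite{BF,Pi1,Pi2}.
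\begin{enumerate}
\item[(P1)] The groups $\pi_iF$ vanish for $i<0$, and short exact sequences give long exact sequences. Given $i$, for large $d$ one has $\pi_iF\simeq\pi_{i+d}F(S^d)$ naturally in $F$, where $S^d=\Delta^d/\partial\Delta^d$.
\item[(P2)] The levelwise tensor product of two $\Gamma$-modules over a field is acyclic.
\item[(P3)] One has $\pi_*(B\otimes\Z[\Gamma^m])=B^m$, in degree zero. There is a natural surjection $F\to H(\pi_0F)$, which is an isomorphism on $\pi_0$.
\item[(P4)] There is a decomposition into cross effects, $F(X)=\bigoplus_{S\subset X\setminus *}{\rm cr}_SF$, natural for inclusions. Over a field $k$, $F$ is finitely generated if and only if the ${\rm cr}_mF$ are finite dimensional and vanish for large $m$. It then has finite length.
\end{enumerate}
Let $F$ be finitely generated over a field $k$ of characteristic zero, with last nonzero cross effect ${\rm cr}_n F$. The canonical map $\bigoplus_{m\leq n}{\rm cr}_mF\otimes_{\mathfrak S_m}(Hk)^{\otimes m}\to F$ is onto, its source is projective, and its kernel has no cross effects in degree $\geq n$. So $F$ has a finite resolution by finitely generated projectives, and $\pi_*F$ is finite dimensional.

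\subsection{Fields of fractions and integral closure}\label{sectfrac}

Let $k$ be a field and $A\subset Hk$ an $\sss$-subalgebra, so that $A(r_+)\subset k^r$. We say that $A$ \emph{has an addition} if some element of some $A(r_+)$ has two nonzero entries. In that case we call $k$ a field of fractions of $A$ if it is generated by $A(1_+)$.

Otherwise $A=\sss[M]$, with $M=A(1_+)\setminus\{0\}$, and we define the field of fractions as follows. Let $G$ be the group of fractions of $M$. Its torsion subgroup embeds in $\mu_\infty$, and this embedding extends to a homomorphism $G\to\mu_\infty$. Hence $G$ embeds in
$$
\bar G=\mu_\infty\times(G\otimes\Q).
$$
This group lies in the fraction field $\Omega$ of the group ring $\Q(\mu_\infty)[G\otimes\Q]$. The field of fractions $k_M$ of $\sss[M]$ is the subfield of $\Omega$ generated by $G$. It has characteristic zero.

For $n\geq1$ and $a\in G$, let $B(n,a)=\{\alpha\in\bar G\mid\alpha^n=a\}$. Let $O(n,a)\subset B(n,a)$ consist of the elements of order exactly $n$ in $\bar G/G$. Then
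\begin{equation}\label{partition}
B(n,a)=\coprod_{d\mid n}\ \coprod_{b\in G,\ b^{n/d}=a}O(d,b).
\end{equation}

\begin{lem}\label{galois}
The field $k_M$ is a localization of $\Z[G]$ and depends only on $G$. The nonempty sets $O(n,a)$ are the conjugacy classes of $\bar G$ over $k_M$.
\end{lem}
\begin{proof}
Let $G'\subset\bar G$ be a subgroup with torsion subgroup $\mu'$. Representatives of $G'/\mu'$ are linearly independent over $\Q(\mu_\infty)$. So the image of $\Q[G']$ in $\Omega$ is $\Q[G']\otimes_{\Q[\mu']}\Q(\mu')$. This is the localization of $\Q[G']$ at the elements $1-\zeta$, $1\neq\zeta\in\mu'$, and it depends only on the abstract group $G'$. The first assertion follows.

For $\alpha\in O(n,a)$ one has $\langle G,\alpha\rangle\simeq(G\times\Z)/\langle(a^{-1},n)\rangle$. Two elements of $O(n,a)$ therefore generate isomorphic extensions of $G$, hence of $k_M$, by an isomorphism taking one to the other. Conversely, $O(n,a)$ is stable under conjugation.
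\end{proof}

From now on $k$ is a field of fractions of $A$.

\begin{defn}
A \emph{matrix over $A$} is a square matrix $c=\sum_{s=1}^ra_sP_s$, where $(a_1,\dots,a_r)\in A(r_+)$ and each $P_s$ is a matrix of zeros and ones with at most one $1$ in each column. The \emph{integral closure} $\bar A$ is the set of $\alpha\in\bar k^\times$ such that some $\alpha^N$, $N\geq1$, is an eigenvalue of a matrix over $A$.
\end{defn}

Powers and tensor products of matrices over $A$ are matrices over $A$. So $\bar A$ is a monoid, and it is stable under conjugation.

Let $m_c$ be the minimal polynomial of $c$. We denote by $\cB$ the category of finite dimensional $k[t,t^{-1}]$-modules such that every power of an irreducible polynomial dividing the minimal polynomial of $t$ divides some $m_c(t^N)$. It is closed under subquotients and finite sums. Its simple objects are the fields $k(\alpha)$, $\alpha\in\bar A$. Quillen's d\'evissage theorem \cite[\S5]{Qu} gives
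\begin{equation}\label{deviss}
K_n(\cB)\simeq\bigoplus_\alpha K_n(k(\alpha)).
\end{equation}

Let us check the table of the introduction. A matrix over $\sss[M]$ has at most one nonzero entry in each column. On its eventual image it is a sum of modules $k[t]/(t^n-a)$ with $a\in M$. Hence $\bar A=\bar M$, and $\cB$ is semisimple in this case.

Over $HR$ and $H\N$, all matrices with entries in $R$ and $\N$ occur. For $H\N$, note also that the eigenvalues of $c_+-c_-$ are eigenvalues of $\left(\begin{smallmatrix}c_+&c_-\\c_-&c_+\end{smallmatrix}\right)$.

For $A=\Vert H\Q\Vert_1$, the set $A(r_+)$ is the $\ell^1$ unit ball of $\Q^r$. A matrix over $A$ is a rational $\ell^1$-contraction. It maps a polytope into itself, so its eigenvalues of modulus one are roots of unity. Conversely, suppose that all conjugates of $\alpha$ have modulus $<1$. For large $N$ the matrix of $\alpha^N$ in a fixed basis of $\Q(\alpha)$ satisfies $\sum|c_{ij}|\leq1$, so it is a matrix over $A$.

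\subsection{Almkvist's invariant for finitely generated modules}

Let $E$ be an $A$-module and $x\in E(m_+)$. The submodule $Ax$ generated by $x$ consists of the elements $\phi_*(a\cdot x)$, with $a\in A(r_+)$ and $\phi:r_+\wedge m_+\to X$. It is a quotient of $A\wedge\Gamma^m$. The module $E$ is \emph{finitely generated} if it is a finite union of such submodules.

Every $\Gamma$-module $F$ over $k$ is an $A$-module through
$$
a\cdot y=\sum_{i=1}^ra_i\,\iota_{i*}y\in F(r_+\wedge X),\qquad a\in A(r_+),\ y\in F(X).
$$
Here $\iota_i:X\to r_+\wedge X$ is the $i$-th inclusion; we write $\pr_i$ for the $i$-th projection. This restriction of scalars has a left adjoint $\LL$. The $\Gamma$-module $\LL(E)$ is generated over $k$ by symbols $[x]$, $x\in E$, natural in $x$, subject to
\begin{equation}\label{Lrel}
[*]=0,\qquad[a\cdot x]=\sum_ia_i\,\iota_{i*}[x].
\end{equation}
One has $\LL(A\wedge\Gamma^m)=k[\Gamma^m]$, so $\LL$ preserves finite generation. For $A=\sss[M]$ one has $\LL(E)=k\otimes_{\Z[M]}\Z[E]$, and $\LL$ preserves injections by Lemma \ref{galois}.

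For an endomorphism $T$ of a finitely generated $E$, we put $L(E)=\LL(E)[T^{-1}]$. By Fitting's lemma it is a direct summand of $\LL(E)$. We let $t$ act on it by $T$, and call $\pi_*L(E)$ the \emph{homology} of $(E,T)$.

\begin{defn}\label{defw}
Let $\cC$ be the category of pairs $(E,T)$, with $E$ finitely generated over $A$ and $\pi_*L(E)$ finite dimensional. A morphism is a \emph{cofibration} if it is injective and remains so after applying $L$. It is an \emph{equivalence} if it induces an isomorphism on $\pi_*L$. We let $\W_n(A)$ be the $n$-th Waldhausen $K$-group of $\cC$.
\end{defn}

Waldhausen's axioms hold because colimits of $A$-modules are computed levelwise and $L$ preserves pushouts. The group $\W_0(A)$ is the range of the universal invariant $\chi$ which is constant under equivalences and satisfies
$$
\chi(E,T)=\chi(E',T)+\chi(E/E',T)
$$
for each cofibration $E'\subset E$. The maps $T(E)\to E$ and $T:E\to T(E)$ become invertible under $L$. Hence $\chi(E,T)=\chi(T(E),T)$, and both axioms of \cite[Definition 2.2]{CC20} hold. For $A=\sss$, the category $\cC$ contains all endomorphisms of all finitely generated $\Gamma$-sets, and every injection is a cofibration.

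We define $\tau(E,T)$ to be the alternating sum of the divisors of eigenvalues of $T$ on the spaces $\pi_iL(E)$.

Let $\cF$ be the category of finitely generated $\Gamma$-modules over $k$ with values in $\cB$ and with finite dimensional $\pi_*$. Its cofibrations are the injections, and its equivalences are the isomorphisms on $\pi_*$.

An element $x\in E(m_+)$ will be called \emph{recurrent} if
\begin{equation}\label{type}
T^Nx=\phi_*(a\cdot x)
\end{equation}
for some $N\geq1$, $a\in A(r_+)$ and $\phi:r_+\wedge m_+\to m_+$. We call $(m,N,a,\phi)$ a \emph{type} of $x$. The $T$-stable submodule generated by a recurrent element is $\bigcup_{j<N}AT^jx$, so it is finitely generated.

\begin{lem}\label{recurrent}
The $\Gamma$-module $L(E)$ is generated over $k[t]$ by the classes of finitely many recurrent elements. It takes its values in $\cB$, so that $L$ is an exact functor $\cC\to\cF$.
\end{lem}
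\begin{proof}
Write $E=\bigcup_jAx_j$ and choose a map $\sigma$ on the indices with $Tx_j\in Ax_{\sigma(j)}$. If $j$ is periodic for $\sigma$, then $x_j$ is recurrent. Every other generator is sent by a power of $T$ into the submodule generated by these. The first assertion follows, since $T^{-1}$ acts on $L(E)$ by a polynomial in $T$.

If $x$ satisfies \eqref{type} and $f:m_+\to X$, then $T^Nf_*[x]=\sum_sa_s(f\phi\iota_s)_*[x]$. So the map $k[\Gamma^m(X)]\to L(E)(X)$, $f\mapsto f_*[x]$, intertwines a matrix $c$ over $A$ with $T^N$. The $k[t]$-module generated by its image is killed by $m_c(t^N)$.
\end{proof}

\begin{lem}\label{cyl}
In $\cC$ and in $\cF$, every morphism factors as a cofibration followed by an equivalence.
\end{lem}
\begin{proof}
The functor $E\mapsto E\wedge\Gamma^2$ is left adjoint to $E\mapsto E(2_+\wedge-)$, and it is given by $(E\wedge\Gamma^2)(X)=E(X\times X)$ (cf.\ \cite{Ly}). The same holds for $\Gamma$-modules, and the right adjoints commute with restriction of scalars. Therefore
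$$
\Cyl(E)(X)=E(X\times X)/E(*\times X)
$$
commutes with $L$. It also preserves finite generation. The maps $i_0(x)=(x,*)$ and $i_1(x)=(x,x)$ give two sections of the first projection $\Cyl(E)\to E$.

The map $E\vee E\to\Cyl(E)$ is injective. Indeed, suppose that $i_{0*}e$ and $i_{1*}e'$ have the same image. The first projection gives $e=e'$. If $e\neq*$, they are already equal in $E(X\times X)$, and the second projection gives $e'=*$, a contradiction.

For a $\Gamma$-module $F$, the map $F\oplus F\to\Cyl(F)$ is injective as well. The map $\Cyl(F)(X)\to F(X\wedge X)$ kills the first copy of $F$. It is injective on the second, because the diagonal $X\to X\wedge X$ is a split injection.

Finally, the two projections induce $\pi_*(F\wedge\Gamma^2)\simeq\pi_*F\oplus\pi_*F$. This holds for $B\otimes\Z[\Gamma^m]$ by (P3), and in general by taking a resolution. Hence $\Cyl(F)\to F$ is an equivalence, and mapping cylinders give the required factorizations.
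\end{proof}

We use two theorems of Waldhausen \cite[1.6.4, 1.6.7]{Wa}, in the form of \cite[Appendix A]{Sc}, where factorizations replace a cylinder functor. The saturation and extension axioms are clear in our categories.

The \emph{fibration theorem} gives a homotopy fibration $K(\cF^{\rm ac},{\rm iso})\to K(\cF,{\rm iso})\to K(\cF)$, where $\cF^{\rm ac}$ is the subcategory of acyclic objects.

The \emph{approximation theorem} says that $L$ is a $K$-equivalence if it reflects equivalences and has the following property: every morphism $L(E)\to F$ in $\cF$ factors as $L(E)\to L(E')\to F$, where the first arrow comes from a morphism of $\cC$ and the second is an equivalence.

\subsection{The $K$-theory of $\Gamma$-modules}

\begin{prop}\label{linear}
The functor $B\mapsto HB$ induces isomorphisms $K_n(\cB)\simeq K_n(\cF)$. In degree zero the inverse is $F\mapsto\sum_i(-1)^i[\pi_iF]$.
\end{prop}
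\begin{proof}
Let $\cF^0\subset\cF$ consist of the objects with $\pi_i=0$ for $i>0$. It is closed under extensions and under kernels of surjections. Every $F$ is a quotient of $F(m_+)\otimes\Z[\Gamma^m]\in\cF^0$ for large $m$. If $F\notin\cF^0$, the last nonzero $\pi_i$ of the kernel occurs in a lower degree than that of $F$. So $F$ has a finite resolution by objects of $\cF^0$. The resolution theorem \cite[\S4]{Qu} gives $K(\cF^0,{\rm iso})\simeq K(\cF,{\rm iso})$.

On $\cF^0$ the functor $\pi_0$ is exact. By (P3) there is a short exact sequence of exact functors
$$
0\to F'\to F\to H(\pi_0F)\to0,\qquad F'\in\cF^{\rm ac}.
$$
By additivity, $K(\cF^0,{\rm iso})\simeq K(\cF^{\rm ac},{\rm iso})\times K(\cB)$. The fibration theorem now gives the first assertion. The Euler characteristic is a left inverse of $B\mapsto HB$ on $K_0$, which gives the second.
\end{proof}

\section{Descent from $k$ to $A$}\label{sectdescent}

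A morphism $L(E)\to F$ in $\cF$ is the same as a $T$-equivariant map of $A$-modules $E\to F$. The aim of this section is the following statement.

\begin{prop}\label{approx}
Let $(E,T)\in\cC$ and $F\in\cF$. Every equivariant map $E\to F$ factors as $E\to E'\to F$, with $(E',T)\in\cC$ and $L(E')\to F$ an equivalence.
\end{prop}

We may replace $E$ by its image, and so assume that $E\subset F$. The arguments below do not use any finiteness of the homology of this image.

\subsection{Algebras with an addition}

Assume that $A$ has an addition. We shall even obtain $E'\subset F$ with $L(E')\simeq F$.

There is $(x,y)\in A(2_+)$ with $xy\neq0$, and then $(xy,xy)\in A(2_+)$. Taking powers, we get for each $r$ an element $(\epsilon,\dots,\epsilon)\in A(r_+)$ with $\epsilon\neq0$.

Let $E'\subset F$ be a $T$-stable submodule, and let $z=\sum_{i=1}^r\iota_{i*}y_i$ belong to $E'(r_+\wedge X)$. Then $y_i=\pr_{i*}z\in E'$. We claim that
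\begin{equation}\label{key}
[z]=\sum_i\iota_{i*}[y_i]\quad\text{in }\LL(E').
\end{equation}
Let $\delta:r_+\wedge r_+\to r_+$ send $(i,i)$ to $i$ and all other pairs to $*$. In $F$, and hence in $E'$, one has
$$
(\delta\wedge1)_*\big((\epsilon,\dots,\epsilon)\cdot z\big)=\epsilon z.
$$
By \eqref{Lrel}, the class of the left side is $\epsilon\sum\iota_{i*}[y_i]$ and that of the right side is $\epsilon[z]$. This proves \eqref{key}. Applying the fold map, we also get $\sum y_i\in E'$ and $[\sum y_i]=\sum[y_i]$.

To \emph{adjoin} a recurrent element of $F$ to $E$ means to form the union of $E$ with the $T$-stable submodule generated by that element. We call an extension $E\subset E'$ obtained by finitely many such steps \emph{tame} if $L(E)\to L(E')$ is onto. The elements of $F$ of a given type form a $k[t]$-module.

\begin{lem}\label{tame}
Let $y_1,\dots,y_r\in E$ have a common type. Each of the following can be achieved by a tame extension.

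$(i)$ The element $z=\sum\iota_{i*}y_i$ belongs to $E'$.

$(ii)$ A given relation $\sum q_i(T)y_i=0$ in $F$, with $q_i\in k[t]$, holds between the classes $[y_i]$.

$(iii)$ For a given $q\in k[t]$, the element $q(T)y_1$ belongs to $E'$ and has class $q(T)[y_1]$.
\end{lem}
\begin{proof}
$(i)$ The element $z$ is recurrent, with the same $N$ and $a$ as the $y_i$, and with $\phi$ acting on each of the $r$ copies of $m_+$. Adjoining it is tame by \eqref{key}.

$(ii)$ The field $k$ is generated by the monoid $A(1_+)$. After multiplication by a nonzero scalar, the relation becomes an equality between two sums of elements $\lambda T^jy_i$, $\lambda\in A(1_+)$. These elements lie in $E$, have the common type, and have classes $\lambda T^j[y_i]$. Apply $(i)$ to the terms of each sum.

$(iii)$ Adjoin $y'=q(T)y_1$, which has the same type, and apply $(ii)$ to $y'-q(T)y_1=0$. The composite extension is tame, since the only new generator $[y']$ becomes $q(T)[y_1]$.
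\end{proof}

It remains to relate elements of different types. Write $F=\bigoplus F_g$ for the primary decomposition, where $g$ runs through finitely many irreducible polynomials. Let $g^e$ be the minimal polynomial of $T$ on $F_g$. It divides $m_c(t^N)$ for some matrix $c=\sum a_sP_s$ over $A$, of size $l$.

The cokernel of $t^N-c^\top$ on $k[t]^l$ has annihilator $(m_c(t^N))$, so it maps onto $k[t]/g^e$. The images $w_1,\dots,w_l$ of the basis vectors satisfy $t^Nw=cw$, and one of them is a unit. After renumbering and rescaling, we may assume that $w_1=1$. For $y\in F_g(X)$ put
$$
w\cdot y=\sum_i\iota_{i*}w_i(T)y\in F(l_+\wedge X),\qquad\text{so that }\pr_{1*}(w\cdot y)=y.
$$
Let $\psi(s,-):l_+\to l_+$ be the map with matrix $P_s$. Then
$$
T^N(w\cdot y)=(\psi\wedge1)_*(a\cdot(w\cdot y)).
$$
Thus, for fixed $X$, \emph{all the elements $w\cdot y$ have a common type}.

\begin{proof}[Proof of Proposition \ref{approx} when $A$ has an addition]
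We first adjoin the elements $w\cdot y$, for $y$ in a finite set of generators of each $F_g$. Then $L(E)\to F$ is onto. Its kernel has finite length. So it suffices to kill one nonzero element of the kernel by a tame extension, and to repeat.

Choose such an element $\kappa\in L(E)(X)$ which is $g$-primary for some $g$. By Lemma \ref{recurrent},
$$
\kappa=\sum_jf_{j*}\,q_j(T)[x_j]
$$
with $x_j$ recurrent. Multiplying the $q_j$ by a polynomial that projects $L(E)$ onto its $g$-primary part, we may assume that $y_j=q_j(T)x_j$ lies in $F_g$.

By Lemma \ref{tame} $(iii)$, after a tame extension we have $y_j\in E$ and $\kappa=\sum f_{j*}[y_j]$. Moreover $\sum f_{j*}y_j=0$ in $F$. If $F_g=0$, then $\kappa$ has already been killed.

Otherwise, for each $j$ the elements $w_i(T)y_j$ have the type of $x_j$. By $(iii)$ and $(i)$, a further tame extension contains $w\cdot y_j$. It then contains
$$
(1\wedge f_j)_*(w\cdot y_j)=w\cdot f_{j*}y_j .
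$$
These elements have a common type and their sum is zero. By $(ii)$ we may assume that the sum of their classes is zero. Applying $\pr_{1*}$ gives $\kappa=0$.
\end{proof}

\subsection{Spheres and bounded divisors}

Over a monoid algebra \eqref{key} fails, and we have to attach cells. The next two lemmas provide them without leaving finitely generated discrete $\Gamma$-sets.

\begin{lem}\label{sphere}
Let $d\geq1$ and $i\geq0$. There are finitely generated $\Gamma$-sets $\bS\subset\bD$ with the following properties.

$(i)$ For each $\Gamma$-module $F$, the maps $\bS\to F$ are the normalized $(d+i)$-cycles of $F(S^d)$, the maps $\bD\to F$ are its normalized $(d+i+1)$-chains, and restriction is the boundary.

$(ii)$ The module $\Q[\bD]$ is acyclic, and $\pi_*\Q[\bS]$ is $\Q$, in degree $i$.
\end{lem}
\begin{proof}
Consider the cosimplicial $\Gamma$-set $Z^n=\Gamma^{S^d_n}$, with cofaces $\delta^j$ and codegeneracies $\sigma^j$. Put
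$$
D^n=Z^n\Big/\bigcup_{j\geq1}\delta^jZ^{n-1},\qquad C^n=Z^n\Big/\bigcup_{j\geq0}\delta^jZ^{n-1}.
$$
By Yoneda's lemma they represent normalized chains and normalized cycles.

For $n>d$, the coface $\delta^0$ induces an injection $C^{n-1}\to D^n$ with quotient $C^n$. It is well defined because $\delta^0\delta^{j-1}=\delta^j\delta^0$ for $j\geq1$. As $\delta^0$ is injective on $Z^{n-1}$, it remains to see that $\delta^0z=\delta^jz'$, with $j\geq1$, forces $z$ to be a coface. For $j\geq2$, applying $\sigma^0$ gives $z=\delta^{j-1}\sigma^0z'$. For $j=1$, applying $\sigma^0$ and $\sigma^1$ gives $z=z'=\delta^0\sigma^0z$.

The module $\Q[D^n]$ is the $n$-th term of the normalization of $\Q[Z^\bullet]$, which is a natural direct summand. By (P3), $\pi_*\Q[Z^\bullet]$ is the cosimplicial space of reduced cochains of $S^d$, placed in degree zero. Its normalization vanishes for $n>d$, so $\Q[D^n]$ is acyclic for $n>d$. Since $C^d=\sss$, it follows by induction that $\pi_*\Q[C^{d+i}]$ is $\Q$ in degree $i$. Take $\bS=C^{d+i}$ and $\bD=D^{d+i+1}$.
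\end{proof}

For a $\Gamma$-set $Y$, let $\Z[Y]_r\subset\Z[Y]$ be the $\Gamma$-subset of divisors $\sum n_yy$ with $\sum|n_y|\leq r$. This is the composite of $Y$ with the module $\Vert H\Z\Vert_r$ of \cite{CC20}. If $Y$ is generated by finitely many elements of level $\leq m$, then $\Z[Y]_r$ is levelwise finite and generated in levels $\leq rm$. The next proof filters it by positive and negative parts, as one does for the configuration spaces of \cite{Mc}.

\begin{lem}\label{divisors}
For $r\geq2$, the inclusion $Y\to\Z[Y]_r$ induces an isomorphism on $\pi_*\Q[-]$.
\end{lem}
\begin{proof}
Put $V=\Q[Y]$. Attach to a divisor the degrees $(a,b)$ of its positive and negative parts. Neither degree increases under push-forward.

The divisors with $a,b\leq1$ form the $\Gamma$-set $(Y\times Y)/\Delta(Y)$. One has $\Q[Y\times Y]=V\oplus V\oplus(V\otimes V)$. By (P2) its homotopy is $\pi_*V\oplus\pi_*V$, and $\Delta$ induces the diagonal. So the inclusion of $Y$ in $(Y\times Y)/\Delta(Y)$ is an isomorphism on $\pi_*\Q[-]$.

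Now add the remaining pairs $(a,b)$ one at a time, in order of increasing $a+b$. The linearization of the quotient attached to $(a,b)$ is the part of bidegree $(a,b)$ of
$$
({\rm Sym}\,V\otimes{\rm Sym}\,V)/(y\otimes y\mid y\in Y).
$$
At each level the elements $y\otimes y$, $y\neq*$, form a regular sequence. The Koszul complex is therefore a natural finite resolution, with terms
$$
\Lambda^jV\otimes{\rm Sym}^{a-j}V\otimes{\rm Sym}^{b-j}V,\qquad 0\leq j\leq\min(a,b).
$$
Each term is a direct summand of $V^{\otimes(a+b-j)}$, and $a+b-j\geq\max(a,b)\geq2$. By (P2) all these terms are acyclic.
\end{proof}

\subsection{Monoid algebras}

Let $A=\sss[M]$ and $k=k_M$. Fix $N\geq1$ and $b\in M$, and let $\Pi$ be the abelian group generated by $G$ and $T$ with the relation $T^N=b$. It contains $G$ with index $N$. For a $\Gamma$-set $Y$ with an action of $\Pi$ one has $\LL(Y)=k\otimes_{\Z[G]}\Z[Y]$. Since $k$ is a localization of $\Z[G]$, one also has
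$$
\pi_*\LL(Y)=k\otimes_{\Z[G]}\pi_*\Z[Y].
$$

\begin{lem}\label{cells}
Let $F\in\cF$ satisfy $T^N=b$, and let $Y$ be a finitely generated $\sss[\Pi]$-module. Every $\Pi$-map $Y\to F$ extends to a finitely generated $\sss[\Pi]$-module $Y'\supset Y$ such that $\LL(Y')\to F$ is an equivalence.
\end{lem}
\begin{proof}
All the homotopy groups involved are modules over the semisimple algebra $k[t]/(t^N-b)$. Let $W=k(\alpha)$ be a simple module. Let $n=n(W)$ be the order of $\alpha$ in $\bar G/G$, and put $a=\alpha^n$. The element $a^{-1}T^n$ generates a finite subgroup $U\subset\Pi$, which acts trivially on $W$. By \eqref{partition} and Lemma \ref{galois},
\begin{equation}\label{junk}
k\otimes_{\Z[G]}\Z[\Pi/U]=k[t]/(t^n-a)=W\oplus J,
\end{equation}
where every simple summand $W'$ of $J$ has $n(W')<n$. Given a degree $i$, we choose $d$ as in (P1) and $\bS\subset\bD$ as in Lemma \ref{sphere}.

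\emph{Surjectivity.} Let $W\subset\pi_iF$ be simple. Represent a generator by a normalized cycle and average it over $U$. We obtain a $\Pi$-map $(\Pi/U)_+\wedge\bS\to F$ whose image on $\pi_i\LL$ is $W$. After adding finitely many such wedge summands to $Y$, the map $\pi_*\LL(Y)\to\pi_*F$ is onto.

\emph{Injectivity.} Let $W\subset\pi_i\LL(Y)$ be a simple submodule of the kernel. Clearing denominators and summing over $U$, we find a $U$-invariant normalized cycle $z:\bS\to\Z[Y]$ whose class generates $W$. Its image in $F$ is a boundary. Averaging a bounding chain, we extend $\bS\to F$ to a $U$-invariant map $\bD\to F$.

Choose a finitely generated $U$-stable $\Gamma$-subset $Y_0\subset Y$ and an integer $r\geq2$ with $z(\bS)\subset\Z[Y_0]_r$. Let $Y_1$ be the pushout of
$$
Y\longleftarrow\Pi_+\wedge_UY_0\longrightarrow\Pi_+\wedge_U\Z[Y_0]_r .
$$
As a map of $\Gamma$-sets, the right arrow is a wedge of copies of $Y_0\subset\Z[Y_0]_r$. So $\pi_*\LL(Y)\simeq\pi_*\LL(Y_1)$ by Lemma \ref{divisors}.

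There is an evident $\Pi$-map $Y_1\to\Z[Y]$, and through it $Y_1$ maps to $F$. Its linear extension $\Z[Y_1]\to\Z[Y]$ is a left inverse of the inclusion, so it induces the inverse of the isomorphism above. The cycle $z$ is now a $U$-invariant map $\bS\to Y_1$, and this left inverse sends the tautological cycle of $\bS$ to $z$. It follows that
$$
(\Pi/U)_+\wedge\bS\longrightarrow Y_1
$$
induces on $\pi_i\LL$ a surjection from \eqref{junk} onto $W$.

Attach $(\Pi/U)_+\wedge\bD$ along this map. The result $Y_2$ is finitely generated and maps to $F$. By the long exact sequence and semisimplicity, $\pi_*\LL(Y_2)$ is obtained from $\pi_*\LL(Y)$ by removing $W$ in degree $i$ and adding $J$ in degree $i+1$. The map to $\pi_*F$ is still onto, so its kernel changes in the same way.

Consider the finite list of the integers $n(W')$ attached to the simple summands of the kernel. Each step replaces one entry of the list by finitely many smaller entries. Hence the process ends, and the kernel is then zero.
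\end{proof}

\begin{proof}[Proof of Proposition \ref{approx} for $A={\sss[M]}$]
Recall that $E\subset F$ and that $\cB$ is semisimple. Write $F=\bigoplus F_q$, where $F_q$ collects the eigenvalues with image $q$ in $G\otimes\Q$. There are finitely many eigenvalues, each has a power in $M$, and those with the same $q$ differ by roots of unity. So on each $F_q$ one has $T^N=b$ for some $N\geq1$ and $b\in M$.

Let $Y=G\cdot E\subset F$. At each level it consists of finitely many $G$-orbits. The injective map $T$ permutes them, so every $y\in Y$ satisfies a relation $T^jy=ay$ with $j\geq1$ and $a\in G$. Such an element lies in a single $F_q$. Hence $Y=\bigvee Y_q$, with $Y_q\subset F_q$ finitely generated over $\sss[G]$.

Apply Lemma \ref{cells} to each $Y_q\to F_q$, and put $Y'=\bigvee Y'_q$. Choose finitely many generators of $Y'$ over $\sss[G]$, and let $E'\subset Y'$ be the $T$-stable $A$-submodule generated by them and by $E$. It is finitely generated over $A$, because $T^N=b\in M$ on each $Y'_q$. Its localization at $M$ is $Y'$. So $L(E')=\LL(Y')$, and this maps to $F$ by an equivalence.
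\end{proof}

\subsection{Proof of Theorem \ref{main}}

The functor $L:\cC\to\cF$ reflects equivalences by definition. By Lemma \ref{cyl} and Proposition \ref{approx}, the approximation theorem applies. With Proposition \ref{linear} and \eqref{deviss}, this gives
$$
\W_n(A)\simeq K_n(\cF)\simeq K_n(\cB)\simeq\bigoplus_\alpha K_n(k(\alpha)).
$$
In degree zero the composite sends $(E,T)$ to $\sum(-1)^i[\pi_iL(E)]$. If $k$ is perfect, the divisor of eigenvalues of $k(\alpha)$ is the sum of the distinct conjugates of $\alpha$. These sums form a basis of $\Z[\bar A]^{\Gal(\bar k/k)}$, so $\tau$ is an isomorphism.

The Frobenius $F_n$ replaces $T$ by $T^n$. The Verschiebung $V_n$ replaces $E$ by the wedge of $n$ copies of $E$, shifted cyclically, with $T$ inserted at the last step. Both commute with taking homology. So $F_n$ corresponds to $[\alpha]\mapsto[\alpha^n]$, and $V_n$ to the map sending $[\alpha]$ to the divisor of $t^n-\alpha$. For $\bar A=\mu_\infty$ and $k$ of characteristic zero, these are the operators $\sigma_n$ and $\tilde\rho_n$ of the BC-system.

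It remains to treat products in characteristic zero. Let $\boxtimes$ be the convolution product of $\Gamma$-modules over $k$. It is right exact, and $(k[\Gamma^m]\boxtimes F)(X)=F(X^m)$. One has
$$
\LL(E\wedge_AE')=\LL(E)\boxtimes\LL(E'),
$$
since both sides preserve colimits in each variable and agree naturally on the modules $A\wedge\Gamma^m$.

We claim that $\boxtimes$ is exact on finitely generated modules; this is a linear counterpart of the flatness of the smash product \cite{Ly}. Let $\partial\Gamma^m\subset\Gamma^m$ be the union of the $\Gamma^S$, for $S$ a proper quotient of $m_+$. These subobjects are closed under intersection, so
$$
(k[\partial\Gamma^m]\boxtimes F)(X)=\varinjlim_SF(\Gamma^S(X)).
$$
In the decomposition (P4) of $F(X^m)$, each term of this colimit is the sum of the cross effects indexed by subsets of $\Gamma^S(X)$. A subset contained in some $\Gamma^S(X)$ is contained in a smallest one of them. So the colimit injects into $F(X^m)$, and $k[\Gamma^m/\partial\Gamma^m]$ is flat. The only nonzero cross effect of this module is the regular representation of $\mathfrak S_m$. Hence every simple $\Gamma$-module is a direct summand of one of these flat modules, which proves the claim.

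The product of projective resolutions of $F$ and $F'$ is therefore a projective resolution of $F\boxtimes F'$. As $\pi_0$ takes $\boxtimes$ to $\otimes$, we get $\pi_*(F\boxtimes F')\simeq\pi_*F\otimes\pi_*F'$, naturally in $F$ and $F'$. Thus $\tau(E\wedge_AE',T\wedge T')=\tau(E,T)\,\tau(E',T')$. \qed

\section{Free modules and the integral BC-system}\label{sectfree}

\subsection{The two constructions}

Let $A=\sss[M]$ be as in \S\ref{sectfrac}. An endomorphism $T$ of a finite wedge $E$ of copies of $A$ is a matrix with entries in $M\cup\{0\}$, with at most one nonzero entry in each column. Consider the following conditions on an isomorphism invariant $\chi$ of such pairs.
\begin{enumerate}
\item[(a)] $\chi(E,T)=\chi(E',T)$, where $E'$ is the wedge of the copies of $A$ that $T(E)$ meets outside the base point.
\item[(b)] $\chi$ is additive on wedges.
\item[(c)] $\chi(S)=\chi(T)$ whenever $S\gamma=\gamma T$, where $\gamma$ has entries in $M\cup\{0\}$ and is invertible in every field into which $A$ embeds. Here $S$ has at most one nonzero entry in each row, so that no sums occur.
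\end{enumerate}
When $M$ is a group one has $E'=T(E)$. Then (a) and (b) are the axioms of \cite{CC20}, and we write $\W_0^{\rm fr}(A)$ for the range of the universal invariant. Adding (c) gives the axioms of \cite{CC21}, and the group $\W_0^{\rm sim}(A)$.

The divisor $\tau$ of nonzero eigenvalues over $k_M$ satisfies (a), (b) and (c), and is multiplicative. So once $\tau$ is injective on $\W_0^{\rm sim}(A)$, it is also universal among the multiplicative invariants considered in \cite{CC21}.

Repeated use of (a) reduces any endomorphism to a \emph{monomial} matrix, one with exactly one nonzero entry in each row and column. Such a matrix is a wedge of cycles. A cycle has a length $n$ and a weight $a\in M$, the product of its entries. Over $G$ it is isomorphic to the cycle $C(n,a)$ given by multiplication by $t$ on $\Z[G][t]/(t^n-a)$. Its divisor is
$$
[n,a]=\sum_{\alpha\in B(n,a)}[\alpha].
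$$

Call $(n,a)$ \emph{reduced} if $O(n,a)\neq\emptyset$. By \eqref{partition} and Lemma \ref{galois}, the $[n,a]$ with $(n,a)$ reduced are related to the sums over conjugacy classes by a unitriangular matrix. So they form a basis of $\Z[\bar G]^{\Gal(\bar k/k)}$. If $M$ is saturated in $G$, then $\bar M$ is the union of the $O(n,a)$ with $a\in M$. In that case the reduced $[n,a]$ with $a\in M$ form a basis of $\Z[\bar M]^{\Gal(\bar k/k)}$.

\begin{lem}\label{reduced}
The pair $(n,a)$ fails to be reduced if and only if $B(p,a)\subset G$ for some prime $p\mid n$.
\end{lem}
\begin{proof}
An element $\alpha\in B(n,a)$ lies in $O(n,a)$ if and only if $\alpha^{n/p}\notin G$ for all primes $p\mid n$. The map $B(n,a)\to\prod_{p\mid n}B(p,a)$, $\alpha\mapsto(\alpha^{n/p})$, is onto by the Chinese remainder theorem. So such an $\alpha$ exists exactly when no $B(p,a)$ is contained in $G$.
\end{proof}

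\subsection{Completeness of $\tau$ under similarity}

\begin{proof}[Proof of Theorem \ref{free} $(i)$]
The range of $\tau$ was determined above. It remains to show that monomial matrices $S,T$ over $M$ with $\tau(S)=\tau(T)$ have the same class in $\W_0^{\rm sim}(A)$.

Call a square matrix over $\Z[G]$ \emph{regular} if it is invertible in every field into which $G$ embeds. For monomial matrices over $G$, write $S\approx T$ if $S\beta=\beta T$ for some regular $\beta$. This relation is reflexive, transitive and compatible with wedges. To see that it is symmetric, let $\beta^*$ be the transpose of $\beta$ with each group element inverted. Then $\beta^*$ is regular, and $T\beta^*=\beta^*S$ because $S^*=S^{-1}$ and $T^*=T^{-1}$.

Suppose that $n=pm$ and $B(p,a)\subset G$. The natural map
$$
\Z[G][t]/(t^n-a)\longrightarrow\bigoplus_{b\in B(p,a)}\Z[G][t]/(t^m-b)
$$
is regular, since the polynomials $t^m-b$ are pairwise coprime over any field containing $G$. (For $m=a=1$ this is the Fourier matrix used in \cite{CC21}.) By Lemma \ref{reduced} and induction on the lengths, every monomial matrix is related by $\approx$ to a wedge of reduced cycles. That wedge is determined by $\tau$. Hence there is a regular $\beta$ with $S\beta=\beta T$.

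We now bring the entries of $\beta$ back into $M\cup\{0\}$. The map $\beta\mapsto S\beta T^{-1}$ permutes the $\Z$-basis $\{ge_{ij}\}$ of matrices over $\Z[G]$. So $\beta$ is an integer combination of sums over finite orbits. If an orbit contains two elements with the same $(i,j)$, it is stable under multiplication by some $\zeta\neq1$ in $G$. Its sum then vanishes in every field containing $G$, and we may discard it. After multiplying by a common denominator in $M$, we obtain a regular matrix
$$
\beta=\sum_{i=1}^r\varepsilon_i\gamma_i,\qquad\varepsilon_i=\pm1,\qquad S\gamma_i=\gamma_iT,
$$
where each $\gamma_i$ has entries in $M\cup\{0\}$.

We remove the sum by a variant of Higman's linearization \cite{Hi}. Let $\gamma$ be the block matrix of the map
$$
(x,y,z_1,\dots,z_r)\longmapsto\Big(\sum\gamma_iz_i,\ x+y,\ z_1+v_1,\ \dots,\ z_r+v_r\Big),
$$
where $v_i=y$ if $\varepsilon_i=1$ and $v_i=x$ if $\varepsilon_i=-1$. Its entries lie in $M\cup\{0\}$. Over a field, a vector in its kernel satisfies $y=-x$, $z_i=\varepsilon_ix$ and $\beta x=0$. So $\gamma$ is regular. It intertwines $T^{\vee(r+2)}$ with $S\vee T^{\vee(r+1)}$. Conditions (b) and (c) now give $\chi(S)=\chi(T)$.
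\end{proof}

Saturation cannot be omitted. For $M$ generated by $x^2$ and $x^3$, the divisor $[x]$ lies in $\W_0(\sss[M])$ but is not a combination of the $[n,a]$ with $a\in M$. Indeed, the only ones that meet $x\mu_\infty$ are the $[n,x^n]$ with $n\geq2$, and the $[n,x^n]$ with $n\geq1$ are linearly independent. So Theorem \ref{main} needs modules that are not free.

\subsection{The conjecture for $\sss[\mu_\infty]$}

\begin{proof}[Proof of Theorem \ref{free} $(ii)$ and $(iii)$]
For each $(n,a)$, the number of cycles of length $n$ and weight $a$ in the eventual image of $T$ satisfies (a) and (b). Over $G$ these numbers determine the eventual image up to isomorphism. So $\W_0^{\rm fr}(\sss[G])$ is the free abelian group on all the $C(n,a)$.

The reduced cycles already map to a basis of $\W_0(\sss[G])$. Hence $\tau$ is onto, and it is injective exactly when every pair is reduced. By Lemma \ref{reduced} this happens exactly when $G$ contains no $\mu_p$, that is, when $G$ is torsion free. This proves $(ii)$. For $G=\mu_\infty$, the simplest nonzero element of the kernel is
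$$
C(2,1)-C(1,1)-C(1,-1).
$$

The homomorphism $\mu_\infty\to1$ makes $\sss$ a retract of $\sss[\mu_\infty]$. The ring $\W_0^{\rm fr}(\sss[G])$ is functorial in $G$, and its value for $G=1$ is $R=\Z[\Q/\Z]^{\hat\Z^\times}$. So both assertions of $(iii)$ follow if $R$ is not a quotient ring of $\Z[\Q/\Z]$.

The characters of $\Q/\Z$ take integer values on $R$, so they embed $R$ in a product of copies of $\Z$. Every unit of $R$ therefore has order at most two. Since $\Q/\Z$ is divisible, a ring homomorphism $\Z[\Q/\Z]\to R$ is trivial on $\Q/\Z$. Its image is $\Z$, whereas $R$ has infinite rank.
\end{proof}

Thus $\Z[\Q/\Z]$ arises from $\sss[\mu_\infty]$ only through a construction that is not functorial for the retraction onto $\sss$. In Definition \ref{defw} the field of fractions plays this role.

\end{document}
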